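\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\bh}{\fb(\fh)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Aligned E$_0$-semigroups and partial traces of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jankowski, Markiewicz and Powers showed that every aligned spatial E$_0$-semigroup is prime. We give a short, self-contained proof which compares the two partial traces of a single unit. It does not need Arveson's factorization theorem for the units of a tensor product. The same comparison leads directly to their uncountable family of prime E$_0$-semigroups of type II$_0$.
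\end{abstract}
\maketitle

Throughout, Hilbert spaces are separable, inner products are linear in the second variable, and $\fh$ is infinite-dimensional. By a \emph{CP-semigroup} we mean a semigroup $\alpha=\{\alpha_t\}_{t\geq0}$ of normal completely positive contractions of $\bh$, with $\alpha_0=\id$, whose orbits $t\mapsto\alpha_t(x)$ are $\sigma$-weakly continuous. It is an \emph{E$_0$-semigroup} if these maps are unital endomorphisms, and it has \emph{type I$_0$} if they are automorphisms. A \emph{unit} of an E$_0$-semigroup $\alpha$ is a strongly continuous semigroup $S$ in $\bh$ with $S_0=I$ and $\alpha_t(x)S_t=S_tx$ for all $x$ and $t$. An E$_0$-semigroup which has a unit is \emph{spatial}. A CP-semigroup $\phi$ on $\bh$ is a \emph{subordinate} of $\alpha$, written $\phi\leq\alpha$, if every $\alpha_t-\phi_t$ is completely positive. Background can be found in \cite{arv-monograph} and \cite{powers-CPflows}.

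Jankowski, Markiewicz and Powers \cite{jmp-aligned} introduced aligned semigroups, and proved that if an aligned spatial E$_0$-semigroup is cocycle conjugate to $\beta\otimes\gamma$, then one of the factors has type I$_0$. Their argument starts from units $U$ of $\beta$ and $V$ of $\gamma$, and compares the subordinates $\Ad U\otimes\gamma$ and $\beta\otimes\Ad V$ using purity in the cone of completely positive maps. The hypothesis, however, supplies a unit only for the tensor product. To obtain $U$ and $V$ one needs Arveson's theorem that the units of a tensor product factorize, which is the main step in his addition formula for the index \cite{arv-addition}.

The purpose of this note is to show that this theorem can be dispensed with. We keep the plan, due to \cite{jmp-aligned}, of attaching one subordinate to each factor, but we build the two subordinates from the partial traces of the given unit. If they are comparable, then one of the partial traces is both compact and invertible, and this forces the corresponding factor to have type I$_0$. The idea of turning a unit of a tensor product into a multiplicative family of compact operators is Arveson's \cite{arv-addition}. He goes on to prove that these operators have rank one, whereas compactness alone is enough here.

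\begin{definition}[\cite{jmp-aligned}]
A subordinate $\phi$ of a CP-semigroup $\alpha$ is \emph{trivially maximal} if there is no $k>0$ for which $\{e^{kt}\phi_t\}$ is again a subordinate of $\alpha$. The semigroup $\alpha$ is \emph{aligned} if any two of its trivially maximal subordinates are comparable.
\end{definition}

We recall the definition of the \emph{product system} $E$ of an E$_0$-semigroup $\alpha$. For $t>0$, the space
$$
E_t=\{T\in\bh : \alpha_t(x)T=Tx \text{ for all } x\in\bh\}
$$
is a Hilbert space under the inner product given by $T^*T'=(T,T')I$. A unital normal representation of $\bh$ is a multiple of the identity representation, so $T\otimes\xi\mapsto T\xi$ is a unitary from $E_t\otimes\fh$ onto $\fh$. We identify these two spaces, and then $\alpha_t(x)=1\otimes x$. In particular, $\alpha_t$ is an automorphism exactly when $\dim E_t=1$. Likewise, $T\otimes T'\mapsto TT'$ is a unitary from $E_s\otimes E_t$ onto $E_{s+t}$. For $c\in\fb(E_s)$ and $c'\in\fb(E_t)$, we write $c\odot c'$ for the operator on $E_{s+t}$ which corresponds to $c\otimes c'$, so that
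$$
(c\odot c')(TT')=c(T)\,c'(T').
$$
A family of operators $c_t\in\fb(E_t)$, $t>0$, is \emph{multiplicative} if $c_{s+t}=c_s\odot c_t$ for all $s,t>0$. No regularity in $t$ is assumed.

The following lemma is the easy direction of the correspondence between subordinates and positive local cocycles (see \cite{bhat-cocycles} and Theorem~3.4 of \cite{powers-CPflows}), together with the observation that continuity is automatic. For projections, that observation is Proposition~2.2 of \cite{arv-minimal}.

\begin{lemma}\label{subordinates}
Let $\alpha$ be an E$_0$-semigroup with product system $E$, and let $c_t\in\fb(E_t)$ be a multiplicative family of positive operators of norm one. Then $\phi^c_0=\id$ and $\phi^c_t(x)=c_t\otimes x$ define a trivially maximal subordinate $\phi^c$ of $\alpha$.
\end{lemma}
\begin{proof}
Write $\phi=\phi^c$. Since $0\leq c_t\leq1$, both $\phi_t$ and $\alpha_t-\phi_t$ are normal completely positive contractions. The semigroup law holds because, for $T\in E_s$ and $T'\in E_t$,
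$$
\phi_s(\phi_t(x))\,TT'=c_s(T)\,\phi_t(x)\,T'=c_s(T)\,c_t(T')\,x=\phi_{s+t}(x)\,TT'.
$$
The operators $C_t=\phi_t(I)$ have norm one, which rules out $e^{kt}\phi_t\leq\alpha_t$ for $k>0$.

It remains to check continuity. We have $C_{s+t}=\phi_s(C_t)\leq C_s$, so as $t\downarrow0$ the operators $C_t$ increase strongly to some $C\leq I$. Taking weak limits in
$$
\phi_t(x)=C_t\alpha_t(x)=\alpha_t(x)C_t
$$
gives $Cx=xC$ for all $x$. Thus $C$ is a scalar, and $C=I$ because $\|C_t\|=1$. Hence $\phi_t(x)\to x$ $\sigma$-weakly as $t\downarrow0$. This suffices, since a semigroup on a Banach space, here the predual of $\bh$, is strongly continuous as soon as it is weakly continuous at $0$ (see Section~IX.1 of \cite{yosida}).
\end{proof}

\section*{Primeness of aligned E$_0$-semigroups}

\begin{definition}[\cite{jmp-aligned}]
An E$_0$-semigroup is \emph{prime} if it is not cocycle conjugate to any tensor product of two E$_0$-semigroups neither of which has type I$_0$.
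\end{definition}

Prime E$_0$-semigroups of type II$_k$, $k\geq1$, were found by Liebscher \cite{liebscher}, and examples of type II$_1$ also follow from \cite{markiewicz-powers} and \cite{tsirelson-transitivity}. Examples of type II$_0$ were obtained in \cite{jmp-aligned} by means of the next theorem, which is Theorem~6 there. Liebscher \cite{liebscher-bessel} later applied the same criterion to the product systems of Bessel zero sets.

\begin{theorem}\label{main}
If an E$_0$-semigroup is aligned and spatial, then it is prime.
\end{theorem}
\begin{proof}
Let $\alpha$ be aligned, let $S$ be a unit of $\alpha$, and suppose that $\alpha$ is cocycle conjugate to $\beta\otimes\gamma$. After a conjugacy, $\alpha_t=\Ad U_t\circ(\beta_t\otimes\gamma_t)$ for unitaries satisfying $U_{s+t}=U_s(\beta_s\otimes\gamma_s)(U_t)$. Let $E$, $F$ and $G$ be the product systems of $\alpha$, $\beta$ and $\gamma$. The map $f\otimes g\mapsto U_t(f\otimes g)$ is an isometry of $F_t\otimes G_t$ into $E_t$. It is onto because the ranges of these operators span a dense subspace of $\fh$, and it respects products by the cocycle identity. So we may write
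$$
E_t=F_t\otimes G_t,\qquad (f\otimes g)(f'\otimes g')=ff'\otimes gg'.
$$

The vector $S_t\in E_t$ is nonzero, since $\|S_t\|=\|S_{t/n}\|^n$ and $S_{t/n}\to I$. Let $\rho_t$ be its partial trace, that is, the nonzero positive trace class operator on $F_t$ determined by
\begin{equation}\label{partial-trace}
\tr(\rho_ty)=\big(S_t,(y\otimes1)(S_t)\big),\qquad y\in\fb(F_t).
\end{equation}
From $S_{s+t}=S_sS_t$ we get $\tr\big(\rho_{s+t}(y\odot y')\big)=\tr(\rho_sy)\tr(\rho_ty')$, and hence $\rho_{s+t}=\rho_s\odot\rho_t$. Therefore
$$
a_t=\rho_t/\|\rho_t\|
$$
is a multiplicative family of positive compact operators of norm one on the spaces $F_t$. Exchanging the factors, we obtain a family $b_t$ with the same properties on the spaces $G_t$.

By Lemma~\ref{subordinates} and alignment, $\phi^{a\otimes1}$ and $\phi^{1\otimes b}$ are comparable, say $\phi^{a\otimes1}\leq\phi^{1\otimes b}$. Evaluating at $I$, we find that
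$$
a_t\otimes1\leq1\otimes b_t,\qquad t>0.
$$
Thus $(f,a_tf)\leq(g,b_tg)$ for all unit vectors $f\in F_t$ and $g\in G_t$, and the supremum over $f$ gives $b_t\geq1$. As $b_t$ is compact, $G_t$ is finite-dimensional. But $\dim G_t=(\dim G_{t/n})^n$ for every $n$, so $\dim G_t=1$. Hence $\gamma$ has type I$_0$.
\end{proof}

This proof uses the comparability of just two subordinates, and that also shortens the passage to examples. A CP-semigroup $\sigma$ on $\fb(\fk\otimes L^2(0,\infty))$ is a \emph{CP-flow} if $\sigma_t(x)R_t=R_tx$ for all $x$ and $t$, where $R$ is the right shift. It is \emph{$q$-pure} if those of its subordinates which are CP-flows are totally ordered \cite{jmp1}. In \cite{jmp-aligned}, the next statement is reached by first characterizing the aligned unital CP-flows, with the help of Powers' theorem on CP$_\kappa$-flows. We need neither result.

We do use two standard facts about the minimal dilation $\alpha$ of a unital CP-flow $\sigma$, with dilation isometry $W$. First, $\alpha$ has a unit $S$ such that $WR_t=S_tW$ (Lemma~4.50 of \cite{powers-CPflows}). Second, the compression which sends $\phi$ to $\{W^*\phi_t(W\,\cdot\,W^*)W\}_{t\geq0}$ is an order isomorphism from the subordinates of $\alpha$ onto those of $\sigma$ (Theorem~3.5 of \cite{powers-CPflows}). Recall also that if $\alpha$ has type II$_0$, then each of its units has the form $e^{\kappa t}S_t$ with $\kappa\in\cc$.

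\begin{prop}\label{flows}
Let $\sigma$ be a unital $q$-pure CP-flow whose minimal dilation $\alpha$ has type II$_0$. Then $\alpha$ is prime.
\end{prop}
\begin{proof}
Suppose that $\alpha$ is cocycle conjugate to $\beta\otimes\gamma$, and construct $a$ and $b$ from the unit $S$ as in the proof of Theorem~\ref{main}. We need only show that $\phi=\phi^{a\otimes1}$ and $\psi=\phi^{1\otimes b}$ are comparable.

The operators $\phi_t(I)S_t=(a_t\otimes1)(S_t)\in E_t$ form a semigroup, because $a$ is multiplicative. It is strongly continuous, because $\phi_t(I)$ is monotone and weakly continuous in $t$. It is therefore a unit, and $(a_t\otimes1)(S_t)=e^{\kappa t}S_t$ for some $\kappa$. Replacing $y$ by $ya_t$ in \eqref{partial-trace} now gives $a_t\rho_t=e^{\kappa t}\rho_t$, that is, $a_t^2=e^{\kappa t}a_t$. Since $a_t$ is positive of norm one, $e^{\kappa t}=1$. Consequently $\phi_t(x)S_t=S_tx$ for all $x\in\bh$, and so for every $z\in\fb(\fk\otimes L^2(0,\infty))$,
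$$
W^*\phi_t(WzW^*)WR_t=W^*\phi_t(WzW^*)S_tW=W^*S_tWz=R_tz.
$$
Thus the compression of $\phi$ is a CP-flow, and by symmetry so is that of $\psi$. The two compressions are comparable by $q$-purity, and hence so are $\phi$ and $\psi$.
\end{proof}

\begin{cor}[\cite{jmp-aligned}]
The prime E$_0$-semigroups of type II$_0$ fall into uncountably many cocycle conjugacy classes.
\end{cor}
\begin{proof}
We use the same examples as \cite{jmp-aligned}. Let $\Lambda$ be multiplication by $e^{-x}$ on $L^2(0,\infty)$. Fix a unit vector $h$ outside the range of $(I-\Lambda)^{1/2}$, and define a boundary weight $\nu$ by
$$
\nu\big((I-\Lambda)^{1/2}A(I-\Lambda)^{1/2}\big)=(h,Ah).
$$
For $0<\lambda<1/2$, define $\theta_\lambda:M_2(\cc)\to M_2(\cc)$ by $\theta_\lambda(X)=(\lambda x_{11}+(1-\lambda)x_{22})I$. Jankowski \cite{jankowski1} proved that the boundary weight double $(\theta_\lambda,\nu)$ induces a unital CP-flow whose minimal dilation has type II$_0$ (Corollary~3.3), and that these dilations are pairwise not cocycle conjugate (Theorem~5.4). The flows are $q$-pure by Lemma~4.3 and Proposition~5.2 of \cite{jankowski1} together with Theorem~4.4 of \cite{jmp1}. Proposition~\ref{flows} applies to each of them.
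\end{proof}

We close by noting that, in the proof of Theorem~\ref{main}, the operators $a_t$ and $b_t$ may be replaced by $\lim_n a_t^n$ and $\lim_n b_t^n$. These are multiplicative families of nonzero projections of finite rank, and the resulting subordinates are semigroups of endomorphisms. It is therefore enough to assume that the subordinates of this kind are totally ordered. In the language of product subsystems, this is the form of the primeness criterion stated in \cite{liebscher-bessel}.

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
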